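\documentclass{article}
\usepackage{amssymb}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\paragraph{Proof:}}{\hfill$\square$}
\begin{document}

\title{A Simpler Hardness Proof for Equilibria with Partial Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A player with partial commitment power can bind herself to a distribution
  over classes of her actions, but not to her choice inside a class.
  Conitzer showed that her best equilibrium is NP-hard to compute, even when
  every class has two actions, and that with nonnegative payoffs it is
  already NP-hard to tell whether she can get positive utility.  We give a
  simpler proof of this theorem.  In our reduction the opponent merely tries
  to guess her action, and the analysis comes down to summing one
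  inequality.  A variant shows that the theorem remains true when every
  payoff is $0$ or $1$.
\end{abstract}

\section{Introduction}

Commitment can make a game easier to solve.  In a two-player normal-form
game, the best mixed strategy for a leader to announce can be found by
linear programming~\citep{CS06,SZ10}, whereas finding her best Nash
equilibrium is NP-hard~\citep{GZ89,CS08}.  But an announcement is credible
only to the extent that it can be checked, and a defender in a security game
may well have measures that no attacker can see.

\citet{Con16} modeled this by partitioning the leader's actions into classes
whose members look alike to her opponent.  When all classes are singletons,
she has full commitment power and her problem is easy.  The main hardness
result of that paper (its Theorem~1) is that classes of size two already
make the problem NP-hard and inapproximable.  The proof given there, the
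only one we know of, is a reduction from EXACT-COVER-BY-3-SETS with a column
for every set and every element.  It encodes the instance in the payoffs of
both players and derives a numerical threshold from each player's
incentives.  One threshold limits how many sets are used, and the other
forces every element to be covered.

In this paper, we show that one player can do all of the encoding.  We reduce
from INDEPENDENT-SET, using a game in which the opponent's payoffs are zeros
and ones that depend on nothing but the number of vertices.  He is rewarded
for guessing the leader's action, and his incentives are needed only to show
that she plays every vertex that he plays.  The edges and the target size
appear in a single block of her payoffs.  This removes the element columns
and one of the two thresholds.

Several ingredients come from earlier work.  From \citet{Con16} we keep the
idea of pairing each useful row with a decoy that imposes a linear
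constraint, and of giving the opponent a way to hold the leader to zero.
Games in which one player wants to copy the other are called {\em imitation
games}.  \citet{MT10} used them to simplify the hardness proofs of
\citet{GZ89}, who had encoded cliques as Nash equilibria, and
\citet{CSt05} used them to prove hardness results for Nash equilibria with
payoffs in $\{0,1\}$.  Our counting step is the standard greedy bound on the
independence number, a relative of the theorem of \citet{MS65}.  None of
these results is invoked in our proofs, which assume only that
INDEPENDENT-SET and SATISFIABILITY are NP-hard~\citep{Cook71,Karp72}.

Section~\ref{se:main} proves Conitzer's theorem in full.
Section~\ref{se:zeroone}, which is not needed for that proof, strengthens
the theorem to payoffs in $\{0,1\}$.

\section{Definitions and Basic Properties}

The model is that of \citet{Con16}.  The leader is the row player, with
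utility $u_1$ and mixed strategy $\sigma_1$; the column player has utility
$u_2$ and mixed strategy $\sigma_2$.  The input consists of the two payoff
matrices and a partition of the rows into {\em subsets of indistinguishable
strategies (SISes)}.  We write $\sigma_i(X)$ for the total probability of a
set $X$ of pure strategies, and say that a pure strategy is {\em played} if
its probability is positive.

\begin{definition}
  A profile $(\sigma_1,\sigma_2)$ has {\em no undetectable beneficial
  deviations}, or for short is {\em feasible}, if $\sigma_2$ is a best
  response to $\sigma_1$, and
  $u_1(\sigma_1',\sigma_2) \leq u_1(\sigma_1,\sigma_2)$ whenever
  $\sigma_1'(S)=\sigma_1(S)$ for every SIS $S$.  A feasible profile with the
  largest value of $u_1$ is a {\em Stackelberg equilibrium with limited
  observation (SELO)}.
\end{definition}

As with Nash equilibrium, feasibility can be checked one pure strategy at a
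time.  This is also observed by \citet{Con16}.

\begin{proposition}
  A profile is feasible exactly when every played column is a best response
  to $\sigma_1$, and every played row does at least as well against
  $\sigma_2$ as any row in its own SIS.
\label{prop:pure}
\end{proposition}
\begin{proof}
  The row player's permitted deviations redistribute probability inside
  SISes.  By linearity, none of them helps if and only if the probability of
  each SIS already sits on its best rows.  The same argument applies to the
  column player, with all columns in one class.
\end{proof}

\section{Computational Results}
\label{se:main}

We can now give the reduction.

\begin{theorem}[\citealp{Con16}]
  Consider games with nonnegative payoffs in which every SIS has exactly two
  rows.  It is NP-hard to decide whether such a game has a feasible profile
  with positive utility for the row player.  Hence it is NP-hard to compute
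  a SELO of such a game.
\label{th:hard}
\end{theorem}
\begin{proof}
  In INDEPENDENT-SET, we are given a graph with vertex set $V$ and an
  integer $1 \leq k \leq |V|$, and must decide whether there are $k$
  pairwise nonadjacent vertices.  Let $N[v]$ consist of $v$ and its
  neighbors.  Each vertex $v$ gives a SIS $\{v,\bar v\}$ and a column $v$,
  and there is one more column, $\bot$.  The payoffs $(u_1,u_2)$ are as
  follows, where $\mathbf{1}(\cdot)$ is $1$ if its condition holds and $0$
  otherwise.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r|c|c|}
         & $w \in V$ & $\bot$ \\ \hline
$v$      & $1,\ \ \mathbf{1}(w=v)$ & $0,\ 0$ \\ \hline
$\bar v$ & $k \cdot \mathbf{1}(w \in N[v]),\ \ 0$ & $0,\ 1$ \\ \hline
\end{tabular}
\end{center}

  Given an independent set $I$ of size $k$, let both players randomize
  uniformly over $I$.  The columns in $I$ pay the column player $1/k$ and
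  all others pay him $0$.  For $v \in I$ we have $N[v] \cap I = \{v\}$, so
  rows $v$ and $\bar v$ both pay the row player $1$.  Thus the profile is
  feasible and gives her utility $1$.

  Conversely, take a feasible profile that gives her positive utility.  The
  set $W$ of played columns other than $\bot$ is then nonempty.  Every row
  pays the column player $1$ in some column, so his best responses have
  positive utility.  Column $v$ pays him $\sigma_1(v)$, so {\em row $v$ is
  played for every $v \in W$}.  Such a row must do at least as well as
  $\bar v$, which says that
  $$k\,\sigma_2(N[v]) \leq \sigma_2(W) \qquad \mbox{for all } v \in W.$$
  Let $I$ be an inclusion-maximal independent subset of $W$.  By maximality,
  the sets $N[v]$ with $v \in I$ cover $W$, and so
  $$k\,\sigma_2(W) \;\leq\; \sum_{v \in I} k\,\sigma_2(N[v])
    \;\leq\; |I|\,\sigma_2(W).$$
  Since $\sigma_2(W)>0$, we get $|I| \geq k$.

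  Finally, a SELO gives the row player positive utility exactly when some
  feasible profile does, so computing one decides the instance.
\end{proof}

\medskip
Her optimal utility is either $0$ or at least $1$, so we also recover the
fact that it cannot be approximated within any multiplicative factor unless
P=NP.

\medskip
\noindent {\bf Example.} For the path with edges $ab$ and $bc$, and $k=2$,
the game is:
\begin{center}
\begin{tabular}{r|c|c|c|c|}
         & $a$ & $b$ & $c$ & $\bot$ \\ \hline
$a$      & 1,1 & 1,0 & 1,0 & 0,0 \\
$\bar a$ & 2,0 & 2,0 & 0,0 & 0,1 \\ \hline
$b$      & 1,0 & 1,1 & 1,0 & 0,0 \\
$\bar b$ & 2,0 & 2,0 & 2,0 & 0,1 \\ \hline
$c$      & 1,0 & 1,0 & 1,1 & 0,0 \\
$\bar c$ & 0,0 & 2,0 & 2,0 & 0,1 \\ \hline
\end{tabular}
\end{center}
It is feasible for both players to randomize uniformly over $\{a,c\}$.  The
row player would gain by switching to $\bar b$, but that switch would be
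seen.  Here the two reductions differ: the profile that \citet{Con16} builds
from an exact cover is even a Nash equilibrium.  The theorem does not ask for
this, and by giving it up we never have to examine the rows of vertices
outside the independent set.

\section{Restricting Payoffs to Zero and One}
\label{se:zeroone}

The only payoff above that is not $0$ or $1$ is $k$.  We can dispense with
it by starting from the graph that \citet{Karp72} associates with a formula
(more precisely, from its complement), and comparing each clause with the
next one.

\begin{theorem}
  Theorem~\ref{th:hard} remains true when all payoffs are in $\{0,1\}$.
\label{th:zeroone}
\end{theorem}
\begin{proof}
  Take an instance of SATISFIABILITY with $m \geq 1$ nonempty clauses, none
  of which contains both a literal and its negation.  Let $V$ be the set of
  occurrences of literals, let $V_j$ be the set of those in clause $j$, and
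  put $V_{m+1}=V_1$.  For $v \in V_j$, let $N[v]$ consist of $V_j$ and all
  occurrences of the literal opposite to $v$.  We use the game of
  Theorem~\ref{th:hard}, except that for $v \in V_j$ and $w \in V$,
  $$u_1(v,w)=\mathbf{1}(w \in V_{j+1}) \qquad \mbox{and} \qquad
    u_1(\bar v,w)=\mathbf{1}(w \in N[v]).$$

  Given a satisfying assignment, form $I$ by picking one true occurrence
  from each clause, and let both players randomize uniformly over $I$.  The
  column player is best-responding as before.  For $v \in I$, rows $v$ and
  $\bar v$ both pay the row player $1/m$.  So the profile is feasible and
  her utility is positive.

  Conversely, take a feasible profile that gives her positive utility, and
  define $W$ as before.  Neither column $\bot$ nor $u_2$ has changed, so
  again $W$ is nonempty and row $v$ is played for every $v \in W$.  For
  $v \in W \cap V_j$, comparing $v$ with $\bar v$ gives the first of the
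  inequalities
  $$\sigma_2(V_{j+1}) \;\geq\; \sigma_2(N[v]) \;\geq\; \sigma_2(V_j)
    \;>\; 0.$$
  Thus if $W$ meets one clause it meets the next, and so it meets them all.
  It follows that
  $\sigma_2(V_1) \leq \cdots \leq \sigma_2(V_m) \leq \sigma_2(V_1)$, so these
  numbers are equal.  Then $\sigma_2(N[v] \setminus V_j)=0$ for every
  $v \in W \cap V_j$, which means that $W$ contains no pair of opposite
  literals.  Making all the literals in $W$ true satisfies the formula.
\end{proof}

\section{Conclusion}

The hardness of partial commitment does not depend on the opponent having
complicated incentives.  An opponent who only tries to guess the leader's
action makes every vertex that he plays subject to a linear constraint of our
choosing.  One such constraint per vertex is enough to express independent
set (Theorem~\ref{th:hard}), and constraints built from payoffs in $\{0,1\}$
are enough to express satisfiability (Theorem~\ref{th:zeroone}).  Both
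reductions use lines of the payoff matrices with many nonzero entries.  Does
the problem stay hard with SISes of size two if every row and every column
has only a bounded number of nonzero payoffs?

\end{document}
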